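\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\eps{\epsilon}
\def\wh{\widehat}
\def\1{\mathbf 1}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cW{\mathcal W}

\begin{document}

\title[Sharp regularity for the Zakharov system on $\R^+$]{The sharp range of wellposedness and smoothing for the Zakharov system on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev exponents $(s_0,s_1)$ for which the Zakharov system on the half line with nonhomogeneous Dirichlet data is locally wellposed. Apart from the usual values at which a compatibility condition appears, they form the closed quadrilateral with vertices $(0,-\frac12)$, $(\frac32,-\frac12)$, $(\frac{13}2,\frac92)$, $(\frac76,\frac{11}6)$. In contrast to the real line, the range is bounded. We also find the optimal gain of regularity of the nonlinear part of each component. Uniqueness holds in the whole range, for arbitrary boundary data. Solutions persist as long as the mass stays bounded. In particular they are global, down to $L^2\times H^{-1/2}$, if the Schr\"odinger part vanishes on the boundary.
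\end{abstract}

\maketitle

\section{Introduction}

We consider Zakharov's model \cite{Z} for Langmuir waves on $\R^+=(0,\infty)$, written as a first order system in time:
\begin{equation}\label{zak}
\left\{\begin{array}{l}
iu_t+u_{xx}=nu,\qquad x,t\in\R^+,\\
n_t=\nu_x,\qquad \nu_t=(n+|u|^2)_x,\\
u(x,0)=g\in H^{s_0}(\R^+),\qquad (n,\nu)(x,0)=(n_0,\nu_0)\in H^{s_1}(\R^+)^2,\\
u(0,t)=h\in H^{\frac{2s_0+1}4}(\R^+),\qquad n(0,t)=f\in H^{s_1}(\R^+).
\end{array}\right.
\end{equation}
Here $u$ is complex and $n,\nu$ are real. Eliminating $\nu$ gives the familiar equation $n_{tt}-n_{xx}=(|u|^2)_{xx}$ with $n_t(x,0)=\nu_0'$. We write $W(g,h)$ and $V(n_0,\nu_0,f)$ for the solutions $u$ and $(n,\nu)$ of the linear part of \eqref{zak}.

Erdo\u gan and Tzirakis \cite{ET} proved that \eqref{zak} is locally wellposed if
\[
0<s_0-s_1\le1,\quad 2s_0>s_1+\tfrac12>0,\quad s_1<\tfrac32,\quad s_0\ne\tfrac12,\tfrac32,\quad s_1\ne\tfrac12 .
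\]
They also showed that the nonlinear parts of $u$ and $n$ gain, respectively,
\[
a_0<\min(\tfrac12,\,s_1+\tfrac12,\,s_1-s_0+1,\,\tfrac52-s_0),\qquad
a_1<\min(s_0-s_1,\,2s_0-s_1-\tfrac12,\,\tfrac32-s_1)
\]
derivatives. Their solution is built from extensions of the data to $\R$, and it is shown to be independent of these when $s_0\ge2$, $s_1\ge1$, or when $h=0$. It is global when $h=0$, $s_0\ge1$ and $s_1\ge0$. To our knowledge these are the best results on the half line. The half plane is studied in \cite{ET2}.

More is known on $\R$. Following Bourgain and Colliander \cite{BC}, Ginibre, Tsutsumi and Velo \cite{GTV} used the restricted norm method to prove local wellposedness for $-\frac12<s_0-s_1\le1$, $2s_0\ge s_1+\frac12\ge0$. Colliander, Holmer and Tzirakis \cite{CHT} proved that the solutions at the corner $(0,-\frac12)$ are global. Candy, Herr and Nakanishi \cite{CHN} found the sharp range in dimensions $d\ge4$ by means of weights in the temporal frequency. With related spaces Sanwal \cite{Sa} obtained, for $d\le3$, the unbounded open region
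\[
s_1>-\tfrac12,\qquad s_0<s_1+2,\qquad s_1<\min(2s_0-\tfrac12,\,s_0+1).
\]
This is sharp up to its boundary, see \cite{Ho,CHN,Gr}.

In this paper we find the sharp range, and the sharp smoothing, for \eqref{zak}. Let
\begin{equation}\label{astar}
a_0^*=\min\big(\tfrac12,\ s_1+\tfrac12,\ s_1-s_0+2\big),\qquad
a_1^*=\min\big(1,\ 2s_0-s_1-\tfrac12,\ \tfrac{s_0}2-s_1+\tfrac54\big),
\end{equation}
and let $\cQ$ be the set where both numbers are nonnegative:
\[
\cQ=\big\{(s_0,s_1):\ s_1\ge-\tfrac12,\ \ s_0\le s_1+2,\ \ s_1\le \ell(s_0)\big\},\qquad
\ell(s):=\min\big(2s-\tfrac12,\tfrac s2+\tfrac54\big).
\]
This is the quadrilateral with vertices $(0,-\frac12)$, $(\frac32,-\frac12)$, $(\frac{13}2,\frac92)$, $(\frac76,\frac{11}6)$. A Schr\"odinger exponent is \emph{exceptional} if it lies in $\frac12+2\N_0$, and a wave exponent is exceptional if it lies in $\frac12+\N_0$. A pair is nonexceptional if both entries are.

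For data $D=(g,h,n_0,\nu_0,f)$ we put
\[
\|D\|_{s_0,s_1}=\|g\|_{H^{s_0}(\R^+)}+\|h\|_{H^{\frac{2s_0+1}4}(\R^+)}+\|(n_0,\nu_0,f)\|_{s_1}.
\]
If $s_1>-\frac12$, the last term is the sum of the three $H^{s_1}(\R^+)$ norms. Two $H^{-1/2}$ distributions on adjacent half lines cannot always be glued, so for $s_1=-\frac12$ we admit the data for which the linear problem is solvable. Namely, $\|(n_0,\nu_0,f)\|_{-1/2}$ is the infimum of $\|\phi\|_{H^{-1/2}(\R)}+\|\psi\|_{H^{-1/2}(\R)}$ over all free waves
\begin{equation}\label{freewave}
n=\phi(x+t)+\psi(x-t),\qquad \nu=\phi(x+t)-\psi(x-t)
\end{equation}
with these initial and boundary values. It is finite, for instance, if $n_0,\nu_0,f\in H^{-1/2}(\R)$ are supported in $[0,\infty)$. It is dominated by the norms with $s_1>-\frac12$.

\begin{definition}
Let $g_j$ and $n_j$ be the expressions for $\partial_t^ju(\cdot,0)$ and $\partial_t^jn(\cdot,0)$ in terms of $g,n_0,\nu_0$ that result from differentiating the equations. The data are compatible if
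\[
h^{(j)}(0)=g_j(0)\ \text{ whenever }2j+\tfrac12<s_0,\qquad f^{(j)}(0)=n_j(0)\ \text{ whenever }j+\tfrac12<s_1 .
\]
\end{definition}

For these $j$ we have $g_j\in H^{s_0-2j}$ and $n_j\in H^{\min(s_1-j,s_0-2j+2)}$. In $\cQ$ both exponents exceed $\frac12$, so the conditions make sense. Our main result is the following.

\begin{theorem}\label{thm:local}
Let $(s_0,s_1)\in\cQ$ be nonexceptional, and let $D$ be compatible with $\|D\|_{s_0,s_1}<\infty$. Then \eqref{zak} has a unique maximal solution in the sense of Definition~\ref{def:sol}. Its lifespan $T^*$ is bounded from below in terms of $\|D\|_{0,-1/2}$. For every $T<T^*$ we have, on $\R^+\times[0,T]$,
\[
u\in C^0_tH^{s_0}_x\cap C^0_xH_t^{\frac{2s_0+1}4},\qquad n\in C^0_tH^{s_1}_x\cap C^0_xH^{s_1}_t,\qquad \nu\in C^0_tH^{s_1}_x,
\]
and the solution is a locally Lipschitz function of $D$ in these norms.

Moreover, let $0\le a_0\le a_0^*$ and $0\le a_1\le a_1^*$, with $(s_0+a_0,s_1+a_1)$ nonexceptional. Then there are $p,q\in C_c^\infty(\R)$ such that
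\[
u-W(g,h-p)\in C^0_tH^{s_0+a_0}_x,\qquad (n,\nu)-V(n_0,\nu_0,f-q)\in C^0_tH_x^{s_1+a_1}.
\]
We have $p=0$ if $s_0+a_0<\frac52$, and $q=0$ if $s_1+a_1<\frac52$. Both vanish if the initial data vanish near $x=0$.
\end{theorem}

The functions $p,q$ account for the difference between the linear and the nonlinear compatibility conditions. The theorem includes all four edges of $\cQ$. The edge $s_0=s_1+2$ and the segment $s_1=-\frac12$, $\frac12<s_0\le\frac32$, are not covered by \cite{GTV,Sa} even on $\R$. Neither $\cQ$ nor the exponents \eqref{astar} can be improved:

\begin{theorem}\label{thm:sharp}
Let $s_0\ge0$, $s_1\ge-\frac12$, $0<T\le1$, and let $\delta>0$ be small. If $a_0>a_0^*$ and $a_1>a_1^*$, then each of the quantities
\[
\|(u-W(g,h))(T)\|_{H^{s_0+a_0}(\R^+)},\qquad \|((n,\nu)-V(n_0,\nu_0,f))(T)\|_{H^{s_1+a_1}(\R^+)}
\]
is unbounded on the set of $C_c^\infty(\R^+)$ data with $\|D\|_{s_0,s_1}\le\delta$. If $(s_0,s_1)\notin\cQ$, the same is true of $\|u(T)\|_{H^{s_0}}+\|(n,\nu)(T)\|_{H^{s_1}}$.
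\end{theorem}

If $s_0<0$ or $s_1<-\frac12$, the examples in the proof show that the quadratic term of the solution map is unbounded. Finally, we extend the global theory to the whole range.

\begin{theorem}\label{thm:global}
In Theorem~\ref{thm:local}, if $T^*<\infty$, then $\sup_{t<T^*}\|u(t)\|_{L^2(\R^+)}=\infty$. If $h=0$, then $T^*=\infty$.
\end{theorem}

\begin{rmk}
At exceptional exponents even the linear problem needs an additional condition at the corner. If such a pair is interior to $\cQ$, Theorem~\ref{thm:local} applied at a slightly smaller pair shows that the solution lies in $C^0_t(H^{s_0}\times H^{s_1}\times H^{s_1})$ exactly when $W(g,h-p)$ and $V(n_0,\nu_0,f-q)$ do. We do not treat the ten exceptional points of $\partial\cQ$. We also do not know whether the mass can blow up when $h\ne0$.
\end{rmk}

The restriction $s_1\le\frac{s_0}2+\frac54$, which makes $\cQ$ bounded, is caused by the boundary. An oscillation $e^{iNt}$ in $h$ creates a layer $e^{iNt-\sqrt Nx}$ in $u$, and this layer radiates a wave of frequency $N$ and amplitude $N^{-1}$.

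As in \cite{ET}, we extend the problem to $\R$ and correct the boundary values with the operator of \cite{BSZ,ET0}. In Bourgain spaces the boundary layers force $b\le\frac12$. We use instead a weight that corresponds to $b=1$ near the parabola and to a heat equation away from it. The nonlinear estimates then reduce to two bilinear $L^2$ bounds and Young's inequality. We combine this with a temporal weight of the kind introduced in \cite{CHN} and used in \cite{Sa}. The nonlinear fixed point argument is run only at $(0,-\frac12)$, and the rest of $\cQ$ is reached by proving regularity of that solution. Theorem~\ref{thm:global} follows the scheme of \cite{CHT}, with a logarithmic loss at the boundary.

The paper is organized as follows. Section~2 introduces the spaces and the notion of a solution. Section~3 contains the linear and nonlinear estimates, and Section~4 their short time form at the endpoint. Theorems~\ref{thm:local}, \ref{thm:global} and \ref{thm:sharp} are proved in Sections~5, 6 and~7. The Appendix contains a calculus lemma.

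\subsection{Notation}
We write $\la x\ra=(1+x^2)^{1/2}$ and $Q_T=\R^+\times(0,T)$. The Fourier variables are $\zeta=(\xi,\tau)$, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$. The space $H^s(\R^+)$ consists of restrictions of elements of $H^s(\R)$, with the quotient norm. For a space $X$ of functions on $\R^2$, $X(Q_T)$ is defined in the same way. The function $\eta\in C_c^\infty(\R)$ equals $1$ on $[-T,T]$. Constants may depend on $T$, except in Sections~4, 5.1 and~6, where the linear estimates are used only with $T=1$. The letters $K,L,M,N\ge1$ denote dyadic numbers. In decompositions of products, $K\ll N$ means $K\le2^{-10}N$.

\section{Notion of a solution}

We use two standard facts. First, if $\alpha>-\frac12$, $\alpha\notin\frac12+\N_0$, and $h^{(j)}(0)=0$ for $0\le j<\alpha-\frac12$, then (see \cite[Chapter 1]{LM})
\begin{equation}\label{ext}
\|\1_{\R^+}h\|_{H^\alpha(\R)}\les\|h\|_{H^\alpha(\R^+)}.
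\end{equation}
Second,
\begin{equation}\label{prod}
H^\alpha(\R)\cdot H^\beta(\R)\subset H^\alpha(\R)\qquad\text{if }\beta\ge|\alpha|\text{ and }\beta>\tfrac12 .
\end{equation}

For $0<c\le1$ define the weights
\[
\Lambda=(1+|\tau|+\xi^2)^{\frac12},\quad \mu=1+\frac{|\tau|}\Lambda,\quad
\omega=\min\Big(\la\tau+\xi^2\ra,\frac{\Lambda^2}{\la\xi\ra}\Big),\quad d_c=\la|\tau|-c|\xi|\ra,
\]
and the regions
\[
P=\{|\tau|\ge\xi^2/4\},\qquad E=\{|\tau|<\xi^2/4\},\qquad\Gamma=\{|\tau|\le4\la\xi\ra\}.
\]
We have $1\le\mu\les\Lambda$. On $P$, $\mu\sim\Lambda\sim\la\tau\ra^{1/2}$, and on $\Gamma$, $\mu\sim1$. On $\Gamma$ and on $\{|\tau|\le\xi^2/2\}\supset E$ we have $\omega\sim\Lambda\sim\la\xi\ra$ and $\la\tau+\xi^2\ra\sim\Lambda^2$. We let $u_N$ be the Fourier projection of $u$ to $N\le\Lambda<2N$. Set
\begin{align*}
\|u\|_{X^{s,k}}&=\|\Lambda^k\mu^{s-k}\omega\,\wh u\|_2,& \|n\|_{Y^l_c}&=\|\Lambda^ld_c\,\wh n\|_2,\\
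\|u\|_{\cA^s}&=\|\la\xi\ra^s\wh u\|_{L^2_\xi L^1_\tau},&\|u\|_{\cB^s}&=\|\la\tau\ra^s\wh u\|_{L^2_\tau L^1_\xi},
\end{align*}
and $X^s=X^{s,s}$. We omit $c$ when $c=1$. The index $s$ of $X^{s,k}$ is the regularity on $P$, and $k$ is the regularity on $\Gamma$. The space decreases as $k$ grows. Note that $\cA^s\subset C^0_tH^s_x$ and $\cB^s\subset C^0_xH^s_t$. If $u\in\cB^s$ and $j<s-\frac12$, then $\tau^j\wh u\in L^1$, so $\partial_t^ju$ is continuous on $\R^2$. These four families of spaces are preserved by smooth time cutoffs. The spaces $X^{s,k},\cA^s,\cB^s$ are also preserved by the dilations $(x,t)\mapsto(\eps x,\eps^2t)$.

Let $H^r_\Gamma$ consist of the elements of $H^r(\R^2)$ with Fourier support in $\Gamma$, and put
\[
S^s=X^s+H_\Gamma^{\max(3/2,s)},\quad Z^{s,k}=X^{s,k}\cap\cA^s\cap\cB^{\frac{2s+1}4},\quad
\cW^{s,l}=\big(\cA^l\cap\cB^l\cap Y^{\min(l,s)}\big)\times\cA^l .
\]
For $s\le\frac12$ we have $S^s=X^s$. The Schr\"odinger nonlinearity is measured by
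\[
\|F\|_{\cN^{\sigma,l}}=\|\1_P\Lambda^\sigma\wh F\|_2+\|\1_E\Lambda^l\wh F\|_2+\Big[\|\1_{E\setminus\Gamma}\Lambda^{\sigma-1}\wh F\|_2+\|F\|_{\cA^{\sigma-2}}\Big],
\]
where the bracket is included only if $\sigma>l+1$.

The Cauchy--Schwarz inequality and Lemma~\ref{lem:calc}(i),(ii) give
\begin{equation}\label{dyad}
\|u_N\|_{\cA^0}+N^{\frac12}\|u_N\|_{\cB^0}\les\|u_N\|_{X^0},\qquad
\|\1_{\mu\sim\mu_0}\wh{u_N}\|_1\les\mu_0^{\frac12}\|\1_{\mu\sim\mu_0}\omega\,\wh{u_N}\|_2 .
\end{equation}
For the last bound note that $|\tau|\les\mu_0N$ on the relevant set. In the same way, for $s\ge0$, $r>\frac12$ and $l\ge-\frac12$,
\begin{equation}\label{emb}
X^s\subset\cA^s\cap\cB^{\frac{2s+1}4},\qquad H^r_\Gamma\subset\cA^{r-\frac12}\cap\cB^{r-\frac12},\qquad Y_c^l\subset\cA^l .
\end{equation}
The last embedding is uniform in $c$. For $l<0$ it uses $\Lambda\les\la\xi\ra d_c^{1/2}$.

\begin{definition}\label{def:sol}
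A solution of \eqref{zak} on $[0,T]$ is a triple with $u\in X^0(Q_T)$, $n\in Y^{-1/2}(Q_T)$ and $n,\nu\in C([0,T];H^{-1/2}(\R^+))$ which satisfies the equations in $\mathcal D'(Q_T)$, has the given initial values, and satisfies $(u,n)(x,\cdot)\to(h,f)$ in $\mathcal D'(0,T)$ as $x\to0^+$.
\end{definition}

By Proposition~\ref{prop:S} below, $|\wh n|*|\wh u|$ is tempered for $n\in Y^{-1/2}$ and $u\in X^0$. Hence $nu$ is the limit of the products of the mollified functions, and its restriction to $Q_T$ does not depend on the extensions.

\begin{lemma}\label{lem:uniq}
Let $u\in C([0,T];L^2(\R^+))$ and $n,\nu\in C([0,T];H^{-1/2}(\R^+))$ solve the linear part of \eqref{zak} with zero data. Then $u=n=\nu=0$.
\end{lemma}
\begin{proof}
For $\theta\in C_c^\infty(0,T)$ the function $\int u\theta\,dt$ lies in $H^2(\R^+)$ and vanishes at $0$. So the odd extension of $u$ solves the free equation on $\R$, and $u=0$. The pair $(n,\nu)$ has the form \eqref{freewave} on $Q_T$. The data force $\phi=\psi=0$ on $\R^+$ and $\psi=0$ on $(-T,0)$. No nonzero element of $H^{-1/2}$ is supported at a point, so $\psi=0$ on $(-T,\infty)$.
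\end{proof}

\section{A priori estimates}

\subsection{Estimates for linear terms}
Call $v$ \emph{almost free of order $\sigma$} if $\la\xi\ra^\sigma\la\tau+\xi^2\ra^J\wh v\in L^2$ for all $J$. An example is $\eta e^{it\partial_{xx}}g$ with $g\in H^\sigma(\R)$. Since $\Lambda/\la\xi\ra$ and $\Lambda/\mu$ are $\gtrsim1$ and $\les\la\tau+\xi^2\ra$, such $v$ lie in $X^{\sigma,k}$ for all $k$. Likewise, call $(n,\nu)$ almost free of order $l$ if $\la\xi\ra^ld^J(\wh n,\wh\nu)\in L^2$ for all $J$. Such pairs lie in $\cW^{s,l}$ for all $s$. We will use the elementary bound, uniform in $\alpha,\beta\in\R$,
\begin{equation}\label{duh}
\Big|\mathcal F_t\Big(\eta(t)\int_0^te^{i(t-t')\alpha}e^{it'\beta}dt'\Big)(\tau)\Big|\les_J\la\tau-\alpha\ra^{-J}+\la\tau-\beta\ra^{-J}.
\end{equation}
All inclusions in this subsection come with the corresponding norm bounds.

\begin{lemma}\label{lem:lin}
(i) Let $\sigma\ge0$ be nonexceptional, $g\in H^\sigma(\R^+)$, $h\in H^{\frac{2\sigma+1}4}(\R^+)$, and $h^{(j)}(0)=(i\partial_x^2)^jg(0)$ for $2j+\frac12<\sigma$. Then $W(g,h)$ has an extension from $Q_T$ that lies in $X^{\sigma,k}$ for every $k$.

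(ii) Let $l>-\frac12$ be nonexceptional and $n_0,\nu_0,f\in H^l(\R^+)$. Put $n_j^L=\partial_x^jn_0$ for even $j$ and $n_j^L=\partial_x^j\nu_0$ for odd $j$. If $f^{(j)}(0)=n_j^L(0)$ for $j+\frac12<l$, then $V(n_0,\nu_0,f)$ has an almost free extension of order $l$.
\end{lemma}
\begin{proof}
(i) Subtract $\eta e^{it\partial_{xx}}g_e$, where $g_e$ extends $g$. By \eqref{emb} and \eqref{ext} we may then assume that $g=0$ and that $h\in H^{\frac{2\sigma+1}4}(\R)$ is supported in a fixed compact subset of $[0,\infty)$. As in \cite{BSZ,ET0}, for $x\ge0$,
\begin{equation}\label{Wh}
W(0,h)=\frac1{2\pi}\int_\R e^{it\tau-x\sqrt\tau}\,\wh h(\tau)\,d\tau,\qquad \sqrt\tau=-i|\tau|^{1/2}\ \text{ for }\tau<0 .
\end{equation}
Indeed, this solves the equation and has boundary value $h$. It vanishes for $t<0$ because $e^{-x\sqrt\tau}$ is bounded and analytic in the lower half plane.

The part $\tau<0$ equals $e^{it\partial_{xx}}\varphi$ with $\wh\varphi=2\xi\wh h(-\xi^2)\1_{\xi>0}$, and $\varphi\in H^\sigma$. In the part $\tau>0$ replace $e^{-x\sqrt\tau}$ by $\varrho(x\sqrt\tau)$, where $\varrho$ is a Schwartz function with $\varrho(x)=e^{-x}$ for $x\ge0$ and $\int\varrho=0$. The Fourier transform of this extension is $\1_{\tau>0}\wh h(\tau)\tau^{-1/2}\wh\varrho(y)$ with $y=\xi/\sqrt\tau$. For $\tau\ge1$ the weight of $X^{\sigma,k}$ is $\les\tau^{\frac{\sigma+1}2}\la y\ra^C/|y|$. Since $\wh\varrho(0)=0$, this region contributes $\les\int\tau^{\sigma+\frac12}|\wh h|^2d\tau$ to the square of the norm. The region $\tau<1$ contributes $\les\int_0^1\tau^{-1/2}|\wh h|^2d\tau\les\|h\|_{L^1}^2$.

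(ii) In \eqref{freewave} let $\phi$ extend $(n_0+\nu_0)/2$, let $\psi=(n_0-\nu_0)/2$ on $\R^+$, and let $\psi(-t)=f(t)-\phi(t)$ for $t>0$. Then $\psi\in H^l(\R)$ by \eqref{ext}. Multiply by $\eta$.
\end{proof}

\begin{lemma}\label{lem:duhS}
Let $\sigma\ge0$ and $-\frac12\le l\le\sigma\le l+2$. For $F\in\cN^{\sigma,l}$ there is $v\in S^\sigma\cap Z^{\sigma,l+1}$, linear in $F$, with $iv_t+v_{xx}=F$ for $|t|<T$ and $v(\cdot,0)=0$.
\end{lemma}
\begin{proof}
For the part of $\wh F$ in $|\tau+\xi^2|\le1$ take $\eta$ times the Duhamel integral. By \eqref{duh} it is almost free of order $\sigma$. For the rest take $\wh v=-\wh F/(\tau+\xi^2)$.

The piece of $v$ on $P$ lies in every $X^{\sigma,k}$. On $E\setminus\Gamma$ we have $\Lambda^{\max(\sigma+1,l+2)}\wh v\in L^2$, so this piece lies in $X^\sigma\cap X^{\sigma,l+1}$. The piece on $E\cap\Gamma$ lies in $H^{l+2}_\Gamma\subset S^\sigma\cap X^{\sigma,l+1}\cap\cB^{l+\frac32}$, and $l+\frac32\ge\frac{2l+5}4\ge\frac{2\sigma+1}4$. This piece lies in $\cA^\sigma$ by \eqref{emb} if $\sigma\le l+1$, and because $F\in\cA^{\sigma-2}$ otherwise. Finally subtract $\eta e^{it\partial_{xx}}v(\cdot,0)$.
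\end{proof}

Let $\cK F=v-W(0,v(0,\cdot))$ be the solution on $Q_T$ with zero data. If $\sigma<\frac52$, the only possible condition in Lemma~\ref{lem:lin}(i) is $v(0,0)=0$, which holds. Thus
\begin{equation}\label{K}
\cK:\cN^{\sigma,-1/2}\to(S^\sigma\cap Z^{\sigma,1/2})(Q_T)\qquad\text{for }0\le\sigma\le\tfrac32,\ \sigma\ne\tfrac12 .
\end{equation}

For the wave part let $\lambda=\la\tau\ra+|\xi|$ and, given $s$ and $l$, put
\begin{align*}
I_1&=\|\1_{d\le2}\la\xi\ra^l\xi\,\wh\rho\|_2,& I_2&=\Big\|\Lambda^{\min(l,s)}\frac{\xi^2}\lambda\wh\rho\Big\|_2,\\
I_3&=\Big\|\la\xi\ra^l\frac\xi d\,\wh\rho\Big\|_{L^2_\xi L^1_\tau},& I_4&=\Big\|\la\tau\ra^l\frac{\xi^2}{\lambda d}\,\wh\rho\Big\|_{L^2_\tau L^1_\xi}.
\end{align*}

\begin{lemma}\label{lem:duhW}
There is a solution of $m_t=\tilde m_x$, $\tilde m_t=(m+\rho)_x$ for $|t|<T$, linear in $\rho$ and vanishing at $t=0$, with $\|(m,\tilde m)\|_{\cW^{s,l}}\les I_1+I_2+I_3+I_4$.
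\end{lemma}
\begin{proof}
For the part of $\wh\rho$ in $||\tau|-|\xi||\le1$, solve $(\partial_t\mp\partial_x)(m\pm\tilde m)=\pm\rho_x$ by Duhamel's formula and multiply by $\eta$. By \eqref{duh} the result is almost free of order $l$, with bound $I_1$. On the complement $|\tau^2-\xi^2|\sim\lambda d$, and we take
\[
\wh m=\frac{\xi^2}{\tau^2-\xi^2}\wh\rho,\qquad\wh{\tilde m}=\frac{\tau\xi}{\tau^2-\xi^2}\wh\rho .
\]
The $Y^{\min(l,s)}$, $\cA^l$ and $\cB^l$ norms in question are bounded by $I_2$, $I_3$ and $I_4$. Finally subtract $\eta$ times the free wave with the same initial values.
\end{proof}

\subsection{Estimates for the nonlinear terms}
We start from two bilinear bounds:
\begin{align}
\|n\,u_K\|_2&\les K^{-\frac12}\|n\|_{Y_c^0}\|u_K\|_{X^0}\qquad\text{uniformly in }0<c\le1,\label{bil1}\\
\||\xi|^{\frac12}\wh{u\bar v}\|_2&\les\|u\|_{X^0}\|v\|_{X^0}.\label{bil2}
\end{align}
Both follow from the Cauchy--Schwarz inequality in the convolution integral. For \eqref{bil1} use $d_c^{-2}\le\sum_\pm\la\tau\pm c\xi\ra^{-2}$ and Lemma~\ref{lem:calc}(ii). For \eqref{bil2} use Lemma~\ref{lem:calc}(iii). For free solutions \eqref{bil2} is due to Ozawa and Tsutsumi \cite{OT}. All our norms depend monotonically on the modulus of the Fourier transform, so below we take Fourier transforms to be nonnegative.

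\begin{proposition}\label{prop:S}
Let $s\ge0$, $-\frac12\le l\le s$, $a=\min(\frac12,l+\frac12)$, and $s\le\sigma\le\min(s+a,l+2)$. Then, uniformly in $0<c\le1$,
\[
\|nu\|_{\cN^{\sigma,l}}\les\|n\|_{Y^l_c}\|u\|_{S^s}.
\]
\end{proposition}
\begin{proof}
Let $r=\max(\frac32,s)$ and $\|n\|_{Y^l_c}=1$. We may assume that $u$ has norm one in $X^s$, or that $s>\frac12$ and $u$ has norm one in $H^r_\Gamma$. Let $b_M$ and $c_K$ be the norms of $n_M$ and $u_K$ in these spaces. Then $\|u_K\|_{X^0}$ is comparable to $K^{-s}c_K$ in the first case and to $K^{1-r}c_K$ in the second. By \eqref{dyad}, $\|\wh{u_{\ll M}}\|_1\les M^{1/2}$, and $\|\wh u\|_1\les1$ if $s>\frac12$. Note that $\sigma>l+1$ implies $s>\frac12$.

Two terms follow from \eqref{prod}. If $\sigma>l+1$, put $\alpha=\max(\sigma-2,-\frac12)\le l$ and $\beta=\min(s,r-\frac12)$. Then $\beta>\max(\frac12,|\alpha|)$. Applying \eqref{prod} to the functions with Fourier transforms $\int\wh n\,d\tau$ and $\int\wh u\,d\tau$, and using \eqref{emb}, we get $\|nu\|_{\cA^{\sigma-2}}\les\|n\|_{\cA^\alpha}\|u\|_{\cA^\beta}\les1$. Also, if $u\in H^r_\Gamma$, then
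\[
\|\1_E\Lambda^l\wh{nu}\|_2\les\|n\|_{L^\infty_tH^l_x}\|u\|_{L^2_tH^r_x}\les1 .
\]
For the remaining terms we decompose $nu=\sum n_Mu_K$. Let $\zeta_1,\zeta_2$ be the frequencies of $n,u$, and let $\zeta=\zeta_1+\zeta_2$. The $L^2$ weights in $\cN^{\sigma,l}$ are all at most $\Lambda^\sigma$.

\emph{Case 1: $K\ll M$.} Here $\Lambda\sim M$, so it suffices to bound $n_Mu_{\ll M}$ by $b_M$. If $\zeta\in P$, then $d_c(\zeta_1)\sim M^2$, and Young's inequality gives the bound $M^{\sigma-l-2}b_M\|\wh{u_{\ll M}}\|_1$. This is $\les b_M$, since either $s>\frac12$ or $\sigma\le l+1$. On $E$ with the weight $\Lambda^l$, \eqref{bil1} gives the bound $b_M\sum_KK^{-1/2}\les b_M$.

Now let $\sigma>l+1$ and $\zeta\in E\setminus\Gamma$. Then $|\xi|\sim M$, and $|\tau_1|\ge2|\xi|$ or $|\tau_2|\ge2|\xi|$. In the first case $d_c(\zeta_1)\gtrsim M$, and Young's inequality gives $M^{\sigma-1}M^{-l-1}b_M\le b_M$. In the second case $\zeta_2\notin\Gamma$, so $u\in X^s$, and $K\gtrsim M^{1/2}$. Then \eqref{bil1} gives
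\[
M^{\sigma-1-l}b_M\sum_{K\gtrsim M^{1/2}}K^{-s-\frac12}\les M^{\sigma-l-\frac s2-\frac54}b_M\le b_M .
\]
The last step is the average of the hypotheses $\sigma\le s+l+\frac12$ and $\sigma\le l+2$.

\emph{Case 2: $M\ll K$.} Here $\Lambda\sim K$, and $\|n_{\ll K}u_K\|_2\les K^{-a}\|u_K\|_{X^0}$ by \eqref{bil1}. If $u\in X^s$ we get $K^{\sigma-a-s}c_K\le c_K$. If $u\in H^r_\Gamma$, then $\zeta\in E$, so only the weight $\Lambda^{\sigma-1}$ remains. We get $K^{\sigma-a-r}c_K\le c_K$.

\emph{Case 3: $M\sim K$.} It suffices to bound each product by $b_Mc_K$. If $u\in X^s$, \eqref{bil1} gives $K^{\sigma-\frac12-l-s}b_Mc_K\le b_Mc_K$. Let $u\in H^r_\Gamma$. With the weight $\Lambda^{\sigma-1}$, \eqref{bil1} gives $K^{\max(\sigma-1,0)+\frac12-l-r}b_Mc_K\le b_Mc_K$. It remains to consider $\zeta\in P$ with $\Lambda\sim N\les K$. If $N^2\les K$, Bernstein's inequality in $x$ gives
\[
N^{\sigma+\frac12}\|n_M\|_{L^\infty_tL^2_x}\|u_K\|_2\les N^{\sigma+\frac12}K^{-l-r}b_Mc_K .
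\]
We can sum in $N$ because $\sigma+\frac12\le l+\frac52\le2(l+r)$. If $N^2\ge CK$ with $C$ large, then $d_c(\zeta_1)\sim N^2$. The set $\Lambda\sim N$ has measure $\les N^3$, so we get
\[
N^{\sigma+\frac32}\|\1_{d_c\sim N^2}\wh{n_M}\|_2\|u_K\|_2\les N^{\sigma-\frac12}K^{-l-r}b_Mc_K .
\]
We can sum in $N$ because $0<\sigma-\frac12\le l+r$.
\end{proof}

\begin{proposition}\label{prop:W}
Let $s>0$, $s\ne\frac12$, $k\ge\frac12$ and $l\le\min(k,\ell(s))$. Then for $\rho=u\bar v$,
\[
I_1+I_2+I_3+I_4\les\|u\|_{X^{s,k}}\|v\|_{X^{s,k}}.
\]
\end{proposition}
\begin{proof}
Raising $l$ and lowering $k$, it suffices to prove the estimate in the two cases
\[
\text{(a)}\ \ s<\tfrac12,\ \ k=s,\ \ l=2s-\tfrac12;\qquad\qquad\text{(b)}\ \ s>\tfrac12,\ \ \tfrac12\le k=l\le\ell(s).
\]
Put $\theta=k-s$, $\beta=\max(\frac12-s,0)$ and $\gamma=\min(s,k)$. Since $\ell(s)\le s+\frac23$, in both cases
\begin{equation}\label{num}
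0<l+\tfrac12\le2\gamma,\qquad l<\gamma+1,\qquad k-\beta=l,\qquad\theta\le\tfrac23,\qquad l+\theta\le\tfrac52 .
\end{equation}
In case (b) the last inequality is the condition $l\le\frac s2+\frac54$. Let $u,v$ have norm one, and let $c_N=\|u_N\|_{X^{s,k}}+\|v_N\|_{X^{s,k}}$.

\emph{Case 1: $\rho=u_N\bar v_K$ with $K\sim N$.} Then $\Lambda\les N$ on the support of $\wh\rho$, and \eqref{bil2} gives $\||\xi|^{1/2}\wh\rho\|_2\les N^{-2\gamma}c_Nc_K$. Using Cauchy--Schwarz in $\tau$ for $I_3$, we find $I_1+I_2+I_3\les N^{l+\frac12-2\gamma}c_Nc_K\le c_Nc_K$. The same bound holds for $I_4$ provided that
\[
\la\tau\ra^l\Big(\int_{|\xi|\les N}\frac{|\xi|^3}{\lambda^2d^2}\,d\xi\Big)^{\frac12}\les N^{2\gamma}\qquad\text{for }|\tau|\les N^2 .
\]
If $|\tau|\les N$, the left side is $\les\la\tau\ra^l(\la\tau\ra+\log2N)^{1/2}\les N^{l+\frac12}$. Otherwise it is $\les|\tau|^{l-2}N^2\les N^l+N^{2l-2}$. Both are acceptable by \eqref{num}. We then sum over $K\sim N$.

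The weights in the $I_j$ are even, so by symmetry it remains to treat $\sum_N\rho^N$ with $\rho^N=u_N\bar v_{\ll N}$. On the support of $\wh{\rho^N}$ we have $\Lambda\sim N$. We claim that
\begin{equation}\label{L1}
\big\|(1+|\tau|/N)^{|\theta|}\,\wh{v_{\ll N}}\big\|_1\les N^\beta .
\end{equation}
In case (a), $\theta=0$, and \eqref{dyad} gives $\sum_{K\le N}K^{\frac12-s}\les N^\beta$. In case (b), $|\theta|\le s-\frac12$. Summing over $K\le N$ and dyadic $\mu_0\les K$, we obtain from \eqref{dyad} the bound
\[
\sum K^{-k}\mu_0^{k-s+\frac12}\Big(1+\frac{\mu_0K}N\Big)^{s-\frac12}
\les\sum\Big(\frac{\mu_0}K\Big)^k\Big[\mu_0^{\frac12-s}+\Big(\frac KN\Big)^{s-\frac12}\Big]\les1 .
\]

\emph{Case 2: the part of $\rho^N$ on $P$.} Here $\lambda\sim d\sim|\tau|\sim N^2$, so there is no contribution to $I_1$. Only the part of $u_N$ with $\mu\sim N$ contributes, and its $X^0$ norm is $\les N^{-s}c_N$. By \eqref{dyad}, \eqref{L1} and Young's inequality,
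\[
\|\1_P\wh{\rho^N}\|_2+\|\1_P\wh{\rho^N}\|_{L^2_\xi L^1_\tau}+N^{\frac12}\|\1_P\wh{\rho^N}\|_{L^2_\tau L^1_\xi}\les N^{\beta-s}c_N .
\]
Since $l+\beta-s=\theta$, the contributions to $I_2$, $I_3$, $I_4$ are bounded by
\[
N^{\min(l,s)+\beta-s}c_N\le c_N,\qquad N^{\theta-1}c_N,\qquad N^{l+\theta-\frac52}c_N\le c_N .
\]
The second is summable. The other two are summed by orthogonality in $\tau$.

\emph{Case 3: the part of $\rho^N$ on $E$.} Here $|\xi|\sim N$ and $\lambda\sim\mu N$. Let $\zeta_1,\zeta_2$ be the frequencies of $u,v$. Then $|\tau_1|\le\xi_1^2/2$, so $\omega(\zeta_1)\sim N$. The ratio $\mu(\zeta)/\mu(\zeta_1)$ and its inverse are $\les1+|\tau_2|/N$. Hence \eqref{L1} gives
\[
\|\1_E\,\mu^{-\theta}\wh{\rho^N}\|_2\les N^{-k-1+\beta}c_N=N^{-l-1}c_N .
\]
As $\theta<1$, the contributions to $I_1$ and $I_2$ are $\les c_N$. On the set $\mu\sim\mu_0$ we have $\|d^{-1}\|_{L^2_\tau}\les\mu_0^{-1}$, because for large $\mu_0$ this norm is $\les(\mu_0N)^{-1/2}$. So the contribution to $I_3$ is $\les\sum_{\mu_0}\mu_0^{\theta-1}c_N\les c_N$. These three are summed by orthogonality in $\xi$.

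For $I_4$ restrict to $\la\tau\ra\sim L$ and use Cauchy--Schwarz in $\xi$. If $L\les N$, then $\mu\sim1$ and $\|d^{-1}\|_{L^2(|\xi|\sim N)}\les(L/N)^{1/2}$. This gives the bound $(L/N)^{l+\frac12}c_N$. If $L=\mu_0N$ with $\mu_0$ large, then $\lambda\sim d\sim L\les N^2$, and we get
\[
L^l\mu_0^{-2}N^{\frac12}\mu_0^\theta N^{-l-1}c_N=\mu_0^{l+\theta-2}N^{-\frac12}c_N\le(L/N^2)^{\frac12}c_N .
\]
By Schur's test the sums of these bounds over $N$ are square summable in $L$.
\end{proof}

\section{Estimates in the endpoint case}

At $(0,-\frac12)$ we need the precise dependence on the length of the time interval. Let $T=\eps^2\le1$, and let $\eta=1$ on $[-1,1]$. The Schr\"odinger equation in \eqref{zak} is preserved by
\[
u^\eps(x,t)=\eps^{\frac12}u(\eps x,\eps^2t),\qquad n^\eps(x,t)=\eps^2n(\eps x,\eps^2t).
\]
Put $\|u\|_{X_T}=\|u^\eps\|_{X^0}$. For a pair $(n,\nu)$ on $\R^2$ let $n_\pm=(n\pm\nu)/2$ and
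\[
[n,\nu]_T=\sum_\pm\Big(\|n_\pm\|_{L^\infty_tH^{-1/2}_x}+T^{\frac12}\|(\partial_t\mp\partial_x)n_\pm\|_{L^2_tH^{-1/2}_x}\Big).
\]
We have $\|\eps^2\phi(\eps\,\cdot)\|_{H^{-1/2}}\le\eps\|\phi\|_{H^{-1/2}}$ and $\Lambda^{-1/2}d_\eps\le\la\xi\ra^{-1/2}\la\tau\mp\eps\xi\ra$. Applying this to $\eta n_\pm^\eps$ gives
\begin{equation}\label{nscale}
\|\eta n^\eps\|_{Y_\eps^{-1/2}}\les T^{\frac12}[n,\nu]_T .
\end{equation}
The norms $\|g\|_{L^2}$, $\|h\|_{\dot H^{1/4}}$ and $\|h\|_{L^4}$ are invariant under the scaling, so $\|\eta h^\eps\|_{H^{1/4}}\les\|h\|_{H^{1/4}}$. We apply Lemma~\ref{lem:lin}, \eqref{K} and Proposition~\ref{prop:S} on $Q_1$ with $c=\eps$, and obtain
\begin{equation}\label{short}
\begin{aligned}
\|W(g,h)\|_{X_T(Q_T)}&\le C\big(\|g\|_{L^2}+\|h\|_{H^{1/4}}\big),\\
\|\cK(nv)\|_{X_T(Q_T)}&\le CT^{\frac12}[n,\nu]_T\|v\|_{X_T(Q_T)},
\end{aligned}
\end{equation}
with $C$ independent of $T$. The next proposition is the counterpart for the wave.

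\begin{proposition}\label{prop:end}
Let $0\le t_1\le T\le1$, $u,v\in X^0$ and $\rho=\1_{[0,t_1]}(t)\operatorname{Re}(u\bar v)$. There is a solution $\cM(u,v)=(n,\nu)\in C^0_tH^{-1/2}_x$ of $n_t=\nu_x$, $\nu_t=(n+\rho)_x$ on $\R^2$, linear in $\rho$, whose initial and boundary values on $\R^+$ vanish. It satisfies $n\in C^0_xH^{-1/2}_t$ and
\[
[n,\nu]_T+\|n\|_{L^\infty_xH_t^{-1/2}}\les\big(T\log\tfrac2T\big)^{\frac12}\|u\|_{X_T}\|v\|_{X_T}.
\]
\end{proposition}
\begin{proof}
By density let $u,v$ be Schwartz functions. By \eqref{bil2}, the embedding $X^0\subset\cB^{1/4}\subset L^\infty_xL^4_t$, and scale invariance,
\[
R:=\||\xi|^{\frac12}\wh\rho\|_2+\|\rho\|_{L^\infty_xL^2_t}\les\|u\|_{X_T}\|v\|_{X_T}.
\]
Let $m_\pm(x,t)=\pm\frac12\int_0^t\rho_x(x\pm(t-t'),t')\,dt'$ and $z=(m_++m_-)(0,\cdot)$. These vanish for $t\le0$. The required solution is given by $n_+=m_+$ and $n_-=m_--z(t-x)$. Since $\|\rho_x\|_{L^2_tH^{-1/2}_x}\les R$, the terms $m_\pm$ contribute $\les T^{1/2}R$ to $[n,\nu]_T$. As $R$ is translation invariant, it remains to bound $\|z\|_{H^{-1/2}}$.

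Only the even part of $\rho$ in $x$ contributes to $z$, so let $\rho$ be even. Then
\[
\wh z(\tau)=\int_0^Te^{-i\tau t}\int_0^\infty e^{-i\tau y}\rho_x(y,t)\,dy\,dt .
\]
For $\la\tau\ra\sim L$ write $\rho=\rho^{\le L}+\rho^{>L}$, using a smooth cutoff in $\xi$. In the second term integrate by parts in $y$. By Minkowski's inequality and Plancherel's theorem,
\[
\|\wh z\|_{L^2(\la\tau\ra\sim L)}\les T^{\frac12}\|\partial_x\rho^{\le L}\|_2+T^{\frac12}L\|\rho^{>L}\|_2+\min(1,LT)^{\frac12}\|\rho^{>L}(0,\cdot)\|_{L^2}.
\]
The last norm is $\les R$. Squaring, dividing by $L$ and summing, we get
\[
\|z\|_{H^{-1/2}}^2\les TR^2+R^2\sum_L\min(L^{-1},T)\les R^2\,T\log\tfrac2T.\qedhere
\]
\end{proof}

\section{Local theory: the proof of Theorem~\ref{thm:local}}

\subsection{Existence and uniqueness at the endpoint}
Let $R_0=\|g\|_{L^2}+\|h\|_{H^{1/4}}$ and $R_1=\|(n_0,\nu_0,f)\|_{-1/2}$. We represent $V=V(n_0,\nu_0,f)$ by a free wave with $[V]_T\le2R_1$. By Lemma~\ref{lem:uniq}, solving \eqref{zak} on $[0,T]$ is equivalent to solving
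\begin{equation}\label{fix}
u=W(g,h)+\cK(nu),\qquad(n,\nu)=V+\cM(u,u)\qquad\text{on }Q_T,
\end{equation}
where $t_1=T$. By the same lemma the right sides depend only on restrictions to $Q_T$. By \eqref{short} and Proposition~\ref{prop:end}, \eqref{fix} defines a contraction in $u$ on the ball of radius $2CR_0$ of $X_T(Q_T)$ whenever $T^{1/2}R_1+T(\log\frac2T)^{1/2}R_0^2$ is small. This holds if
\begin{equation}\label{time}
T\le\delta_0\,(2+R_1+R_0^2)^{-2}
\end{equation}
with $\delta_0$ small, and then $T^{1/2}[n,\nu]_T\les\delta_0^{1/2}$. The fixed point is a Lipschitz function of the data.

If the source is cut off at a time $t_1\le T$, then $V+\cM(u,u)$ is a free wave with boundary value $f$ for $t>t_1$. So the norm $R_1(t_1)$ of the wave data $(n(t_1),\nu(t_1),f(t_1+\cdot))$ satisfies
\begin{equation}\label{incr}
R_1(t_1)\le R_1+C'\big(T\log\tfrac2T\big)^{\frac12}R_0^2 .
\end{equation}
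In particular we can restart at $t_1$.

For uniqueness, take any solution on $[0,T_0]$, $T_0\le1$. It satisfies \eqref{fix}, and $[n,\nu]_T\le[n,\nu]_{T_0}<\infty$ for $T\le T_0$. By \eqref{short}, for small $T$ the map $v\mapsto\cK(nv)$ has norm at most $\frac12$ on $X_T(Q_T)$. Hence $\|u\|_{X_T(Q_T)}\le2CR_0$, and $u$ is the fixed point above. This argument can be repeated at the last time up to which two solutions agree, so solutions are unique. Solutions on overlapping intervals are glued by a partition of unity in $t$. This gives the maximal solution and proves the theorem for $(0,-\frac12)$.

\begin{rmk}
If $s_1\ge0$ and $s_0+s_1>\frac12$, uniqueness holds among all distributional solutions in $C^0_t(H^{s_0}\times H^{s_1}\times H^{s_1})$. Indeed, then $\1_{Q_T}nu\in L^2\subset\cN^{0,-1/2}$, so $u\in X^0(Q_T)$ by Lemma~\ref{lem:uniq} and \eqref{K}. Then $n\in Y^{-1/2}(Q_T)$ by Proposition~\ref{prop:end}.
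\end{rmk}

\subsection{Persistence of low regularity}
From now on fix $T<T^*$. We claim that
\begin{equation}\label{start}
u\in Z^{s,1/2}(Q_T)\qquad\text{if }0<s\le\min(s_0,\tfrac32),\ s\ne\tfrac12 .
\end{equation}
Take an initial interval of length $\eps^2$ as in \eqref{time}, with $\delta_0$ small depending on $s$. By \eqref{nscale}, \eqref{K}, and Proposition~\ref{prop:S} with $\sigma=s$ and $l=-\frac12$, the map $v\mapsto\cK(n^\eps v)$ has norm at most $\frac12$ on both $X^0(Q_1)$ and $S^s(Q_1)$. The linear solution lies in $S^s\cap Z^{s,1/2}$ by Lemma~\ref{lem:lin}. So the Neumann series for $u^\eps$ converges in $S^s(Q_1)$, and $u^\eps\in Z^{s,1/2}(Q_1)$ by \eqref{K}.

We undo the scaling and cover $[0,T]$ by finitely many overlapping intervals of this kind. For $s>\frac12$ the compatibility condition holds at each new starting time, since $u$ is continuous. A partition of unity gives \eqref{start}. The Neumann series also shows that $u$ is locally Lipschitz in the data in this norm.

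\subsection{Higher regularity and smoothing}
All spaces in this subsection are restricted to $Q_T$. We first identify the time derivatives at $t=0$. Suppose that $u\in C^0_tH^s_x$ and $n,\nu\in C^0_tH^{s-2}_x$. Then
\[
u\in C^j_tH^{s-2j}_x,\qquad n,\nu\in C^j_tH_x^{s-2j-2}\qquad\text{for }2j\le s .
\]
Indeed, if this holds for $j$ and $2j+2\le s$, then $nu\in C^j_tH_x^{s-2j-2}$ and $|u|^2\in C^j_tH^{s-2j}_x$ by \eqref{prod}, and the equations give the claim for $j+1$. The Leibniz rule is valid at each step. Using also $n_{tt}=(n+|u|^2)_{xx}$, we obtain in $\mathcal D'(\R^+)$
\begin{equation}\label{jets}
\partial_t^ju(\cdot,0)=g_j\ \text{ for }2j\le s,\qquad\partial_t^jn(\cdot,0)=n_j\ \text{ for }2j\le s+2 .
\end{equation}

\begin{lemma}\label{lem:step}
(i) Let $s\ge0$, $l>-\frac12$, $u\in S^s\cap\cA^s$ and $(n,\nu)\in\cW^{s,l}$. Let $\sigma$ be nonexceptional with $s\le\sigma\le\min(s+\frac12,s+l+\frac12,l+2)$. Then for some $p\in C_c^\infty$,
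\[
u-W(g,h-p)\in S^\sigma\cap Z^{\sigma,\min(l,s)+1}.
\]
If $\sigma\le s_0$, then $u$ itself lies in this space.

(ii) Let $s>0$, $s\ne\frac12$, $k\ge\frac12$, $u\in Z^{s,k}$ and $n,\nu\in C^0_tH^{s-2}_x$. Let $l$ be nonexceptional with $-\frac12<l\le\min(k,\ell(s))$. Then for some $q\in C_c^\infty$,
\[
(n,\nu)-V(n_0,\nu_0,f-q)\in\cW^{s,l}.
\]
If $l\le s_1$, then $(n,\nu)$ itself lies in this space.

We have $p=0$ if $\sigma<\frac52$, $q=0$ if $l<\frac52$, and $p=q=0$ if the initial data vanish near $0$.
\end{lemma}
\begin{proof}
(i) Replacing $l$ by $\min(l,s)$ does not change the upper bound on $\sigma$. So Proposition~\ref{prop:S} and Lemma~\ref{lem:duhS}, applied to extensions of $n$ and $u$, give $v$ in the stated space with $iv_t+v_{xx}=nu$ and $v(\cdot,0)=0$. By Lemma~\ref{lem:uniq}, $u=v+W(g,h-v(0,\cdot))$.

Let $2j+\frac12<\sigma$. Then $\partial_t^jv$ is continuous on $\R^2$, and $2j<s$. Since $u-v$ solves the free equation on $Q_T$, \eqref{jets} gives
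\begin{equation}\label{vjet}
\partial_t^jv(\cdot,0)=g_j-(i\partial_x^2)^jg\qquad\text{on }\R^+ .
\end{equation}
Put $p=\eta\sum\partial_t^jv(0,0)t^j/j!$, summed over these $j$. Then
\[
u-W(g,h-p)=v-W(0,v(0,\cdot)-p),
\]
and Lemma~\ref{lem:lin}(i) applies to the last term. If $\sigma\le s_0$, then by \eqref{vjet} and the compatibility of the data it applies to $W(g,h-p)$ as well. The statements on the vanishing of $p$ follow from \eqref{vjet}.

(ii) Proposition~\ref{prop:W} and Lemma~\ref{lem:duhW} with $\rho=|u|^2$ give $(m,\tilde m)\in\cW^{s,l}$, and $(n,\nu)=(m,\tilde m)+V(n_0,\nu_0,f-m(0,\cdot))$. Let $j+\frac12<l$. Then $\partial_t^jm$ is continuous on $\R^2$, and $2j<s+\frac32$. By \eqref{jets}, $\partial_t^jm(\cdot,0)=n_j-n_j^L$ on $\R^+$, which vanishes for $j=0,1$. Put $q=\eta\sum\partial_t^jm(0,0)t^j/j!$ and conclude as before, using Lemma~\ref{lem:lin}(ii).
\end{proof}

We can now finish the proof. Let $s_0>0$. If $s_1=-\frac12$, then $s_0\le\frac32$ and $a_0^*=0$. The theorem follows from \eqref{start} with $s=s_0$ and Lemma~\ref{lem:step}(ii) with $k=\frac12$.

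Let $s_1>-\frac12$. Choose exponents $\sigma_0<\dots<\sigma_J=s_0$ with $0<\sigma_0<\frac12$, such that all $\sigma_i$ and all $l_i=\min(s_1,\ell(\sigma_i))$ are nonexceptional. If the steps are small enough, then
\[
\sigma_{i+1}\le\min(\sigma_i+\tfrac12,\ \sigma_i+l_i+\tfrac12,\ l_i+2),\qquad l_{i+1}\le\min(l_i,\sigma_i)+1 .
\]
Indeed, $l_i\ge l_0>-\frac12$, $\ell(s)\le s+\frac23$, and $s_0\le s_1+2$. Moreover $\ell(s)+2-s$ has a positive lower bound on $[0,s_0]$, because $s_0<\frac{13}2$.

By \eqref{start}, $u\in Z^{\sigma_0,1/2}\subset S^{\sigma_0}$, and Lemma~\ref{lem:step}(ii) gives $(n,\nu)\in\cW^{\sigma_0,l_0}$. Applying parts (i) and (ii) alternately, we get
\[
u\in S^{\sigma_{i+1}}\cap Z^{\sigma_{i+1},\min(l_i,\sigma_i)+1},\qquad(n,\nu)\in\cW^{\sigma_{i+1},l_{i+1}}
\]
for each $i<J$. As $(\sigma_J,l_J)=(s_0,s_1)$, the solution has the stated regularity. Each step consists of bounded linear and bilinear operations, and the conditions in Lemma~\ref{lem:lin} are linear. So the same steps apply to differences and give the Lipschitz dependence.

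Finally, Lemma~\ref{lem:step}(i) with $(s,l)=(s_0,s_1)$ and $\sigma=s_0+a_0$ is the smoothing statement for $u$. With $\sigma=s_0$ it gives $u\in Z^{s_0,k}$ for $k=\min(s_0,s_1)+1$. Since $\min(k,\ell(s_0))=s_1+a_1^*$, part (ii) is the smoothing statement for $(n,\nu)$. \qed

\section{Global wellposedness}

We prove Theorem~\ref{thm:global}. Suppose that $\|u(t)\|_{L^2}+\|h\|_{H^{1/4}}\le R_0$ for all $t<T^*$. Start with $t_0=0$ and $y_0=2+R_1+R_0^2$. Given $t_j$ and $y_j\ge2+R_1(t_j)+R_0^2$, the solution extends to $t_j+\delta_0y_j^{-2}$ by \eqref{time}. Put $t_{j+1}=t_j+\frac12\delta_0y_j^{-2}$. By \eqref{incr} we may take
\[
y_{j+1}=y_j+C(R_0)\,y_j^{-1}(\log y_j)^{\frac12}.
\]
For $j\ge2$ this gives $y_j\les j$ and $y_{j+1}^2-y_j^2\les\log j$, so $y_j^2\les j\log j$. Hence $\sum y_j^{-2}=\infty$ and $T^*=\infty$.

It remains to see that the mass is conserved when $h=0$. If $g,n_0,\nu_0,f\in C_c^\infty(\R^+)$, Theorem~\ref{thm:local} at $(2,0)$ gives $u\in C^0_tH^2_x\cap C^1_tL^2_x$, and conservation follows by integration by parts. Such data are dense for $\|\cdot\|_{0,-1/2}$, because $C_c^\infty(\R\setminus\{0\})$ is dense in $H^{-1/2}(\R)$. The general case follows from continuous dependence. \qed

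\section{Sharpness}

We prove Theorem~\ref{thm:sharp}. For small data the contraction in Section~5.1 works on $[0,1]$, and \eqref{fix} is a polynomial equation. So for small real $\alpha$ the solution with data $\alpha D$ is a power series $\sum_{j\ge1}\alpha^j(u^{(j)},n^{(j)},\nu^{(j)})$. The $j$th coefficient has norm at most $(C\|D\|_{0,-1/2})^j$ in $C^0_t(L^2\times H^{-1/2}\times H^{-1/2})$.

\subsection{Reduction to one coefficient}
That one bad coefficient suffices is an idea of Bejenaru and Tao \cite{BT}. We use the following variant. Let $w$ stand for $u$ or $n-\nu$. Suppose that there are $C_c^\infty(\R^+)$ data $D_N$ and functions $\varphi_N\in C_c^\infty(\R^+)$ such that, for some fixed $j\ge2$ and $\gamma>0$,
\begin{equation}\label{crit}
\|D_N\|_{s_0,s_1}+\|\varphi_N\|_{H^{-\sigma}(\R)}\les1,\quad\|\varphi_N\|_{H^1}\les N^C,\quad|\la w^{(j)}(T),\varphi_N\ra|\gtrsim N^\gamma .
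\end{equation}
Then neither $w(T)$ nor its nonlinear part is bounded in $H^\sigma(\R^+)$ on any ball of data.

Indeed, otherwise the series $\sum_i\alpha^i\la w^{(i)}(T),\varphi_N\ra$, with or without its linear term, is bounded uniformly in $N$ on a fixed small interval $|\alpha|\le\alpha_0$. Its coefficients are $O(N^CC^i)$, so a partial sum of degree $J\sim\log N$ is bounded there too. Markov's inequality states that $\sup|G'|\le J^2\alpha_0^{-1}\sup|G|$ on this interval for polynomials $G$ of degree at most $J$. It gives $|\la w^{(j)}(T),\varphi_N\ra|\les(\log N)^{2j}$, a contradiction.

It therefore suffices to verify \eqref{crit}
\begin{align*}
&\text{for $w=u$ when $\sigma$ exceeds one of}&&s_0+\tfrac12,\quad s_0+s_1+\tfrac12,\quad s_1+2,\\
&\text{for $w=n-\nu$ when $\sigma$ exceeds one of}&&2s_0-\tfrac12,\quad s_1+1,\quad\tfrac{s_0}2+\tfrac54 .
\end{align*}
The last claim of the theorem is included, since outside $\cQ$ one of $a_0^*,a_1^*$ is negative.

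\subsection{Obstructions in the interior}
The first five thresholds are already present on $\R$. The quadratic examples below are of the type used in \cite{Ho,CHN,Gr}.

Take $h=f=0$, and initial data in $C_c^\infty(\R)$ translated by a large $x_0$. The half line propagators are given by odd reflection of $u,n$ and even reflection of $\nu$. After translating back, they converge strongly to those of $\R$ as $x_0\to\infty$. By Duhamel's formula, $u^{(1)},n^{(1)},u^{(2)}$ converge in $C^0_tH^1_x$ to the coefficients of the problem on $\R$. Hence $(n,\nu)^{(2)}$ and $(n,\nu)^{(3)}$ converge in $C^0_tL^2_x$. These limits depend continuously on the data in $H^1$. So, by approximation, to treat a threshold $\sigma^*$ it suffices to find bounded data in $H^\infty(\R)$ for which the part of $w^{(j)}(T)$ at frequencies $|\xi|\sim N$ has $L^2$ norm $\gtrsim N^{-\sigma^*}$.

Let $n_0=-\nu_0=\psi$, so that $n^{(1)}=\psi(x-t)$. With $\Phi=\xi_1(\xi_1+2\xi_2-1)$, the spatial Fourier transforms are
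\begin{align*}
\wh{u^{(2)}}(\xi,t)&=\frac{e^{-it\xi^2}}{2\pi i}\int_{\xi_1+\xi_2=\xi}\wh\psi(\xi_1)\wh g(\xi_2)\int_0^te^{it'\Phi}dt'\,d\xi_2,\\
\wh{(n-\nu)^{(2)}}(\xi_1,t)&=\frac{\xi_1e^{-it\xi_1}}{2\pi i}\int\wh g(\xi_1+\xi_2)\overline{\wh g(\xi_2)}\int_0^te^{-it'\Phi}dt'\,d\xi_2 .
\end{align*}
Define $e_y$ by $\wh{e_y}=N^{1/2}\1_{|\xi-y|\le1/(100N)}$. In each row of the table $|\Phi|\le1$ for all interactions with the indicated output, so there is no cancellation.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
g&\psi&\text{output}&L^2\text{ norm}\\\hline
N^{-s_0}e_N&e_0&u^{(2)}\text{ near }N&N^{-s_0-\frac12}\\
N^{-s_0}e_{-N}&N^{-s_1}\operatorname{Re}e_{2N+1}&u^{(2)}\text{ near }N+1&N^{-s_0-s_1-\frac12}\\
N^{-s_0}(e_{-N}+e_{N+1})&0&(n-\nu)^{(2)}\text{ near }2N+1&N^{\frac12-2s_0}
\end{array}
\]
This gives three of the thresholds.

Next let $g\ne0$ be a fixed real Schwartz function with $\wh g$ compactly supported, and let $\psi=N^{-s_1}g\cos Nx$. Now $\Phi=N^2+O(N)$, so
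\[
u^{(2)}=N^{-2}\big[e^{it\partial_{xx}}(\psi g)-n^{(1)}u^{(1)}\big]+O_{L^\infty_tL^2_x}(N^{-s_1-3}),
\]
and all terms have frequency $|\xi|\sim N$. At time $T$ the first term in the bracket consists of two packets centered at $\pm2NT$, so it is asymptotically orthogonal to the second. Thus $\|u^{(2)}(T)\|_{L^2}\gtrsim N^{-s_1-2}$. Moreover, applying \eqref{bil2} to the first term,
\begin{align*}
(\partial_t+\partial_x)(n-\nu)^{(3)}&=-2\partial_x\operatorname{Re}\big(u^{(2)}\overline{u^{(1)}}\big)\\
&=2N^{-2}\psi'(x-t)|u^{(1)}|^2+O_{L^2(\R\times[0,T])}(N^{-s_1-\frac32}).
\end{align*}
So $(n-\nu)^{(3)}(x+T,T)$ equals $2N^{-2}\psi'(x)\int_0^T|u^{(1)}(x+t,t)|^2dt$, up to an error $O(N^{-s_1-3/2})$ in $L^2$. The integral is positive wherever $g(x)\ne0$. Hence the $L^2$ norm is $\gtrsim N^{-s_1-1}$.

\subsection{The obstruction at the boundary}
Let $g=n_0=\nu_0=f=0$. Fix a nonzero $\chi\in C_c^\infty(0,T)$ with $\chi\ge0$, and put
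\[
h=\chi+\kappa N^{-\frac{2s_0+1}4}e^{iNt}\chi,\quad\kappa\in\{\pm1,\pm i\},\qquad\theta(t)=e^{-iNt}\chi(t).
\]
Test the equation for $n^{(2)}$ with $\theta(t+x)-\theta(t-x)$ and the equation for $\nu^{(2)}$ with $\theta(t+x)+\theta(t-x)$, and add. The terms at $x=0$ vanish, and we get
\begin{equation}\label{dual}
\int_0^\infty(\nu-n)^{(2)}(x,T)\,\theta(T-x)\,dx=\iint_{Q_T}\partial_x|u^{(1)}|^2\,[\theta(t+x)+\theta(t-x)]\,dx\,dt .
\end{equation}
By \eqref{Wh}, $U=W(0,\chi)$ is smooth with bounded derivatives, and $U(0,t)=\chi(t)$. Up to an error $O(N^{-\infty})$ in $C^0_tH^1_x(Q_T)$, we also have $W(0,e^{iNt}\chi)=e^{iNt}A$, where
\[
A(x,t)=\frac1{2\pi}\int_{|\tau|\le N/2}e^{it\tau-x\sqrt{N+\tau}}\,\wh\chi(\tau)\,d\tau .
\]
Here $|\partial_x^jA|\les N^{j/2}e^{-x\sqrt N/2}$ and $A_{xx}(0,t)=N\chi(t)+O(1)$. So $B=\partial_x(A\bar U)$ satisfies $B_x(0,t)=N\chi(t)^2+O(N^{1/2})$.

Multiply \eqref{dual} by $\bar\kappa$ and average over $\kappa$. Up to a negligible error, the result is $N^{-\frac{2s_0+1}4}$ times
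\[
\iint_{Q_T}B\,\big[e^{-iNx}\chi(t+x)+e^{iNx}\chi(t-x)\big]\,dx\,dt .
\]
Integrate by parts three times in $x$. The first boundary terms cancel, and we are left with
\[
-\frac2{N^2}\int_0^TB_x(0,t)\chi(t)\,dt+O(N^{-\frac32})=-\frac2N\int_0^T\chi^3\,dt+O(N^{-\frac32}).
\]
So for some $\kappa$ the modulus of \eqref{dual} is $\gtrsim N^{-\frac{s_0}2-\frac54}$. If $\sigma>\frac{s_0}2+\frac54$, this is \eqref{crit} with $\varphi_N=N^\sigma\theta(T-\cdot)$. The proof of Theorem~\ref{thm:sharp} is complete. \qed

\section{Appendix}

\begin{lemma}\label{lem:calc}
The following bounds hold uniformly in all parameters.
\begin{itemize}
\item[(i)] $\int\omega(\xi,\tau)^{-2}d\tau\les1$.
\item[(ii)] $\int(\1_{\Lambda\sim K}\,\omega^{-2})(\xi,c\xi+b)\,d\xi\les K^{-1}$ for $|c|\le1$ and $b\in\R$.
\item[(iii)] $|\xi|\int_{\R^2}\omega(\zeta+\zeta')^{-2}\omega(\zeta')^{-2}d\zeta'\les1$.
\end{itemize}
\end{lemma}
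\begin{proof}
Let $\Pi_b(y)=b/(b^2+y^2)$. Since $\Lambda^4\sim\la\xi\ra^4+(\tau+\xi^2)^2$, we have
\[
\omega^{-2}\sim\Pi_1(\tau+\xi^2)+\Pi_{\la\xi\ra^2}(\tau+\xi^2),
\]
which gives (i).

For (ii) we may take $K$ large. We have $\omega^{-2}\le\la\tau+\xi^2\ra^{-2}+\Lambda^{-2}$, and the domain has length $\les K$. So only the first term matters, and only where $|\tau+\xi^2|$ is much smaller than $K^2$. There $|\xi|\sim K$, and the derivative of $\xi^2+c\xi+b$ has size $K$. A change of variable gives (ii).

For (iii) use $\Pi_b*\Pi_{b'}=\pi\Pi_{b+b'}$ in the $\tau'$ integral. It remains to bound
\[
\int|\xi|\,\Pi_{b(\xi')}\big(2\xi(\xi'-\xi_0)\big)\,d\xi',\qquad\xi_0=-\frac{\tau+\xi^2}{2\xi},
\]
where $b$ is the sum of one of $1,\la\xi'\ra^2$ and one of $1,\la\xi+\xi'\ra^2$. The case $b=2$ is clear. Otherwise $\sqrt b$ has Lipschitz constant at most $\sqrt2$, and $b\ge(\xi'-\xi_*)^2$ for some $\xi_*$. Where $|\xi'-\xi_0|\le\frac14\sqrt{b(\xi_0)}$ we have $b\sim b(\xi_0)$, and the integral is $\les1$. Elsewhere $b\les(\xi'-\xi_0)^2$. There the integrand is $\les\min(|\xi|(\xi'-\xi_*)^{-2},|\xi|^{-1})$, which also has integral $\les1$.
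\end{proof}

\end{document}
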